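\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Rips}{\mathrm{Rips}}
\newcommand{\diam}{\operatorname{Diam}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\id}{\operatorname{id}}
\numberwithin{equation}{section}

\title[Rips complexes of integer lattices]{Contractibility of the Rips complexes of integer lattices via centers of mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of Virk's theorem that the Rips complexes of $\ZZ^n$ in the Manhattan metric are contractible at large scales. The contraction is explicit and consists of three straight-line homotopies. Its only geometric input is Carath\'eodory's theorem on convex hulls. The argument works at all scales $r\geq \max\{n,n(n-1)/2\}$, the range recently obtained by Wang and Zhou by other means. It therefore yields at once both Virk's general bound $r\geq n^2(2n-1)$ and his optimal bound $r\geq n$ for $n\leq 3$.
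\end{abstract}

\maketitle

\section{Introduction}

The \textbf{Rips complex} $\Rips(X,r)$ of a metric space $X$ at scale $r\geq 0$ is the simplicial complex whose simplices are the non-empty finite sets $\sigma\subseteq X$ with $\diam(\sigma)\leq r$.

By a theorem of Rips, a hyperbolic group with a word metric has contractible Rips complexes at large scales \cite[III.$\Gamma$.3.23]{BH}. Zaremsky \cite{Zar1} asked whether this also holds for $\ZZ^n$ with its standard word metric $d_1$. Virk \cite{Virk} showed that it does: $\Rips(\ZZ^n,r)$ is contractible for $r\geq n^2(2n-1)$, and for $r\geq n$ when $n\leq 3$. His proof removes vertices one at a time by local domination, with a separate case analysis in low dimensions.

Other proofs followed. Zaremsky \cite{Zar2} reached $r\geq n^2+n-1$ using Bestvina--Brady Morse theory, Helly's theorem and a nerve lemma. Gupta, Sarkar and Shukla \cite{GSS} obtained $r\geq n$ for $n\leq 5$, and $r\geq 10$ for $n=6$. The work closest to ours is that of Wang and Zhou \cite{WZ}, who reached $r\geq\max\{n,n(n-1)/2\}$. They embed $\RR^n$ in a hyperconvex space and apply the nerve theorem to a cover of a tube around $\RR^n$ by balls. The nerve is identified by means of hyperconvexity and Bohnenblust's bound \cite{Bohn} on the Jung constant.

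\textbf{Main result.} We give a direct proof of the following statement.
\begin{itemize}
\item Theorem \ref{Thm:Main}: The complex $\Rips((\ZZ^n,d_1),r)$ is contractible for all $n\geq 1$ and all $r\geq\max\{n,n(n-1)/2\}$.
\end{itemize}
This threshold is at most $n^2(2n-1)$ and equals $n$ for $n\leq 3$, so the statement contains all the main results of \cite{Virk}. The threshold is due to \cite{WZ}, and our contribution is the proof. It involves no nerve theorem, Morse theory, Whitehead theorem, Jung constant, hyperconvex space, induction or case analysis.

\textbf{Main tool.} A point of the Rips complex is a distribution of mass on a simplex. The three earlier proofs for general $n$ look for a point that is close to \emph{all} vertices of a simplex. We only need the center of mass to be close to \emph{one} vertex, which is immediate from Carath\'eodory's theorem. We first move the mass onto the vertices close to the center of mass. Then we move it onto the lattice points surrounding the center of mass. Finally we slide the center of mass to the origin.

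The idea that a factor $n/(n+1)$ leaves room for rounding to the lattice is Virk's, and it also underlies \cite{Zar2,WZ}. Integrality of distances is used to sharpen the bound in \cite{WZ} as well. The maps we use are of familiar kinds. The center of mass map is the shadow projection of \cite{CSEG}, and its homotopy inverse is the usual partition of unity map to a nerve. Linear homotopies towards a center of mass appear in \cite{AAF}, and reweighting a measure by a bump function appears in \cite{AFV}, both in the setting of metric thickenings.

The paper is organized as follows.
\begin{description}
\item[Section \ref{Sect:Prelim}] Notation and two standard facts.
\item[Section \ref{Sect:Main}] The estimate on a close vertex (Lemma \ref{Lem:Close}) and the contraction (Theorem \ref{Thm:Main}).
\item[Section \ref{Sect:Conclusion}] Comments on other metrics and on the threshold.
\end{description}

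\section{Preliminaries}
\label{Sect:Prelim}

Fix an integer $n\geq 1$. On $\RR^n$ we use the norm $\|x\|=\sum_i|x_i|$ and the distance $d(x,y)=d_1(x,y)=\|x-y\|$. Rounding the coordinates shows that each point of $\RR^n$ is at distance at most $n/2$ from a point of $\ZZ^n$. For $t\in\RR$ we write $t_+=\max\{t,0\}$.

We identify $K=\Rips(\ZZ^n,r)$ with its geometric realization. Thus a point of $K$ is a function $p\colon\ZZ^n\to[0,1]$ with $\sum_v p(v)=1$ whose support $\supp p=\{v\mid p(v)>0\}$ is a simplex. Since $K$ is locally finite, a map into $K$ is continuous iff each of its barycentric coordinates is continuous.

The two standard facts are these.
\begin{itemize}
\item \textbf{Straight-line homotopy.} Suppose $\varphi,\psi\colon K\to K$ are continuous and $\supp\varphi(p)\cup\supp\psi(p)$ is a simplex for each $p$. Then $(1-t)\varphi+t\psi$, $t\in[0,1]$, is a homotopy from $\varphi$ to $\psi$.
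\item \textbf{Carath\'eodory's theorem} \cite[Theorem 1.2.3]{Mat}. Each point in the convex hull of $\sigma\subseteq\RR^n$ is a convex combination of at most $n+1$ points of $\sigma$.
\end{itemize}

\section{Contractibility of integer lattices}
\label{Sect:Main}

We begin with a well-known estimate.

\begin{lemma}[A close vertex]
\label{Lem:Close}
Let $x$ lie in the convex hull of a set $\sigma\subset\RR^n$ with $\diam(\sigma)\leq r$. Then $d(x,v)\leq \frac{n}{n+1}\,r$ for some $v\in\sigma$.
\end{lemma}

\begin{proof}
By Carath\'eodory's theorem, $x$ is a convex combination $\sum_{i=0}^n t_iv_i$ of points $v_i\in\sigma$, not necessarily distinct. We may assume that $t_0$ is the largest coefficient, so $t_0\geq\frac1{n+1}$. Then
\[
\|x-v_0\|\leq\sum_{i=1}^n t_i\|v_i-v_0\|\leq(1-t_0)\,r\leq\frac{n}{n+1}\,r. \qedhere
\]
\end{proof}

\begin{theorem}
\label{Thm:Main}
If $r\geq\max\{n,n(n-1)/2\}$, then $K=\Rips((\ZZ^n,d_1),r)$ is contractible.
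\end{theorem}

\begin{proof}
The threshold and all distances in $\ZZ^n$ are integers, so we may assume that $r$ is an integer. Lattice points at pairwise distances less than $r+1$ then form a simplex. The hypothesis on $r$ gives
\[
n<r+1\qquad\text{and}\qquad \frac{n}{n+1}\,r+\frac n2<r+1,
\]
the second inequality being equivalent to $r>\frac{n(n-1)}2-1$. Hence we can choose $a>\frac{n}{n+1}\,r$ and $b>\frac n2$ such that
\[
2b\leq r+1\qquad\text{and}\qquad a+b\leq r+1.
\]

Let $f\colon K\to\RR^n$ be the center of mass, $f(p)=\sum_v p(v)\,v$. Define $g\colon\RR^n\to K$ and $h\colon K\to K$ by
\[
g(x)(v)=\frac{\big(b-d(x,v)\big)_+}{\sum_{u}\big(b-d(x,u)\big)_+},
\qquad
h(p)(v)=\frac{p(v)\,\big(a-d(f(p),v)\big)_+}{\sum_{u}p(u)\,\big(a-d(f(p),u)\big)_+},
\]
where $u$ and $v$ range over $\ZZ^n$. The first denominator is positive because $b>n/2$. The second is positive by Lemma \ref{Lem:Close}, applied to $x=f(p)$ and $\sigma=\supp p$. The support of $g(x)$ is a simplex, since its points are at pairwise distances less than $2b\leq r+1$. The support of $h(p)$ is a simplex, since it is contained in $\supp p$. All the sums are locally finite, so $f$, $g$ and $h$ are continuous.

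We contract $K$ in three steps.
\begin{enumerate}
\item As $\supp h(p)\subseteq\supp p$, the straight-line homotopy gives $\id_K\simeq h$.
\item If $u\in\supp h(p)$ and $v\in\supp g(f(p))$, then
\[
d(u,v)\leq d(u,f(p))+d(f(p),v)<a+b\leq r+1.
\]
So the union of these two simplices is a simplex, and the straight-line homotopy gives $h\simeq g\circ f$.
\item The homotopy $(p,t)\mapsto g\big((1-t)f(p)\big)$ joins $g\circ f$ to a constant map. \qedhere
\end{enumerate}
\end{proof}

\begin{remark}
The map $h$ is needed because a vertex of small weight may be far from the center of mass. For $n=r=2$, let $p$ have weight almost $1/2$ at each of $(0,0)$ and $(1,1)$, and the remaining weight at $(2,0)$. Then $g(f(p))$ has positive weight at $(0,1)$, which is at distance $3$ from $(2,0)$. Step (1) discards the vertex $(2,0)$ before this can matter.
\end{remark}

\section{Conclusion}
\label{Sect:Conclusion}

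We close with two comments.

The first is that \textbf{the same contraction works for other metrics}. Let $\|\cdot\|$ be any norm on $\RR^n$, and let each point of $\RR^n$ be at distance at most $\delta$ from $\ZZ^n$. Let $d'$ be a metric on $\ZZ^n$ satisfying
\[
\|u-v\|\leq d'(u,v)\leq\|u-v\|+C
\]
for some constant $C\geq 0$. Then $\Rips((\ZZ^n,d'),r)$ is contractible for all $r>(n+1)(\delta+C)$. Indeed, for such $r$ we can choose $a>\frac{n}{n+1}\,r$ and $b>\delta$ with $2b\leq r-C$ and $a+b\leq r-C$. Every simplex has diameter at most $r$ in the norm, so Lemma \ref{Lem:Close}, whose proof is valid for any norm, still applies. Lattice points at pairwise norm distances less than $r-C$ form a simplex. The proof of Theorem \ref{Thm:Main} thus goes through with $d(x,y)=\|x-y\|$ and with $r-C$ in place of $r+1$. Here are two instances.
\begin{enumerate}
\item For the $d_p$ metric, $1\leq p\leq\infty$, take $C=0$ and $\delta=n^{1/p}/2$. This gives contractibility for $r>(n+1)n^{1/p}/2$. Since all $d_p$ agree for $n=1$, we recover the extension to $d_p$ metrics in \cite[Section 6]{Virk}. Sharper constants are given in \cite{WZ}.
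\item For the word metric of any finite symmetric generating set $S$ of $\ZZ^n$, take the norm whose unit ball is the convex hull of $S$. The word length of $z\in\ZZ^n$ is at least $\|z\|$. To bound it from above, write $z=\sum_{s\in S}t_ss$ with $t_s\geq 0$ and $\sum_s t_s=\|z\|$. Then $z-\sum_s\lfloor t_s\rfloor s$ is one of the finitely many lattice points of norm at most $|S|$, and we let $C$ be the largest word length among them.
\end{enumerate}

The second comment concerns the \textbf{threshold}. For $r<n$ the complex $\Rips((\ZZ^n,d_1),r)$ is not contractible \cite[Section 6]{Virk}, so Theorem \ref{Thm:Main} is optimal for $n\leq 3$. Contractibility for all $r\geq n$ is conjectured in \cite{Virk,Zar2}, and our argument does not reach this range for $n\geq 4$. The condition $r\geq n$ already suffices to define the three maps and to carry out steps (1) and (3). The quadratic bound is needed only in step (2).

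\end{document}
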